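\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newcommand{\IZ}{\mathbb{Z}}
\newcommand{\CF}{\mathcal{F}}
\newcommand{\sd}{\mathbin{\triangle}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title[Odd breakpoints and maximal subgroups of $F$]{On odd breakpoints and the maximal subgroups above the $3$-colorable subgroup $\mathcal F$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Aiello and Nagnibeda proved that Jones's $3$-colorable subgroup $\mathcal F$ lies in three explicit maximal subgroups of infinite index of the rectangular subgroup $K_{(2,2)}$, a copy of Thompson's group $F$. We give a short, self-contained proof by induction on the number of points at which the slope of a homeomorphism jumps by an odd power of $2$. The argument treats the three subgroups together and shows that no other subgroup lies strictly between $\mathcal F$ and $K_{(2,2)}$.
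\end{abstract}

\maketitle

\section*{Introduction}

Jones's work on unitary representations of Thompson's group $F$ singled out the oriented subgroup $\vec F$ \cite{Jo1} and the $3$-colorable subgroup $\CF$ \cite{Jo2}. The latter is a copy of the Brown--Thompson group $F_4$, as shown by Ren \cite{Ren}. Both have led to maximal subgroups of infinite index in $F$. The earliest such subgroups were Savchuk's parabolic subgroups, that is, the stabilisers of points of $(0,1)$ \cite{Sav}. Golan and Sapir \cite{GS} obtained a non-parabolic one from $\vec F$, and Golan \cite{G1} found further examples.

Aiello and Nagnibeda \cite{AN} then produced three subgroups $M_0$, $M_1$, $M_2$, each by adjoining one element to $\CF$. Their main theorem states that these are maximal and of infinite index in the rectangular subgroup $K_{(2,2)}\cong F$. The proof builds on \cite{GS}. It computes cores to see that the $M_i$ are proper, reduces double cosets to positive normal forms without blocks, and goes through the positive words of length two, once for $M_0$ and once for $M_1$.

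A more recent route to maximality is Golan's generation theorem \cite{G1,G2}: a subgroup equals $F$ if it surjects onto the abelianisation and its closure contains $[F,F]$. Once this substantial result is granted, maximality becomes a question about cores; see \cite{G2,G3}. More is also known about the $M_i$ themselves. Aiello \cite{A} described them as stabilisers of sets of dyadic rationals, and Golan \cite{G3} showed that they are isomorphic to Brown--Thompson groups.

In this paper we prove the theorem of Aiello and Nagnibeda (Theorem \ref{main}) directly from the definitions. We need no normal forms, cores or generation criterion, and no generating set of $\CF$ or $K_{(2,2)}$. To $g\in F$ we attach the finite set $B(g)$ of points where its slope jumps by an odd power of $2$. This set is empty exactly when $g\in\CF$. If $f\in\CF$ moves just one point of $B(g)$, then $B(g^{-1}fg)$ has two points, and such elements can be used to cancel the points of other sets $B(h)$ two at a time. This yields the list of all subgroups between $\CF$ and $K_{(2,2)}$ (Proposition \ref{list}), and confirms the list suggested by the partial results of \cite[Section 5]{AN}. We do not know of an earlier proof of this classification.

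The ingredients are classical or already known. The map $B$ is the reduction modulo $2$ of the usual cocycle of logarithmic slope jumps; see for example \cite{Li,Ka}. The coloring of the dyadic rationals is the weight of \cite{AN}, read as a residue modulo $3$ as in \cite{KT}. Lemma \ref{colors} is essentially contained in \cite{Ren} and \cite[Section 2]{AN}, and Lemma \ref{trans} is a case of a criterion of Bieri and Strebel \cite[Theorem A4.1]{BS}. We prove both.

The paper is arranged as follows. Section \ref{sec1} fixes the notation. Section \ref{sec2} describes $\CF$ by its slopes and recovers the result of \cite{AN} that $\CF$ is its own commensurator. Section \ref{sec3} contains two lemmas on $K_{(2,2)}$, and Section \ref{sec4} proves the main theorem. Section \ref{sec5}, on which nothing else depends, recovers the comparison with earlier examples made in \cite{AN}.

\section{Preliminaries and notation}\label{sec1}

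This section collects the definitions; see \cite{CFP} for background. The group $F$ consists of the increasing piecewise linear homeomorphisms of $[0,1]$ whose slopes are powers of $2$ and whose finitely many breakpoints lie in $D:=\IZ[1/2]\cap(0,1)$. Products are read from left to right, so $(gh)(t)=h(g(t))$.

The element $x_0$ has slopes $2,1,\frac12$ and breakpoints $\frac14,\frac12$. The element $x_{n+1}$ is the identity on $[0,\frac12]$ and a rescaled copy of $x_n$ on $[\frac12,1]$. The pair $x_0,x_1$ generates $F$. The flip automorphism is given by $\sigma(g)(t):=1-g(1-t)$. The rectangular subgroups of Bleak and Wassink \cite{BW} are
\[
K_{(a,b)}:=\{g\in F \mid \log_2 g'(0)\in a\IZ,\ \log_2 g'(1)\in b\IZ\}.
\]

A tree diagram $(T_+,T_-)$ of $g\in F$ records two subdivisions $0=s_0<\dots<s_n=1$ and $0=t_0<\dots<t_n=1$, obtained by repeated halving, such that $g$ maps each $[s_{j-1},s_j]$ linearly onto $[t_{j-1},t_j]$. The vertices of the trees are the intervals that occur during the halving. Draw $T_+$ above an inverted $T_-$ in a horizontal strip, glue their leaves, and join each root to the nearer boundary line. This cuts the strip into regions $R_0,\dots,R_n$, numbered from left to right. The \textbf{$3$-colorable subgroup} $\CF$ is the set of those $g$ for which three colors can be assigned to the regions so that regions sharing an edge differ. The proof of Lemma \ref{colors} shows that the choice of diagram does not matter.

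\begin{definition}
A point $t\in D$ is an \textbf{odd breakpoint} of $g\in F$ if $g'(t^+)/g'(t^-)$ is an odd power of $2$. The finite set of odd breakpoints of $g$ is denoted by $B(g)$.
\end{definition}

Writing $\sd$ for the symmetric difference, the chain rule gives
\begin{equation}\label{chain}
B(gh)=B(g)\sd g^{-1}(B(h)).
\end{equation}
Replacing $h$ with $g^{-1}h$ and rearranging, we get
\begin{equation}\label{quot}
B(g^{-1}h)=g\bigl(B(g)\sd B(h)\bigr).
\end{equation}

\section{The $3$-colorable subgroup in terms of slopes}\label{sec2}

In this section we identify $\CF$ with the set of elements that have no odd breakpoints. Let $\omega\colon\IZ[1/2]\to\IZ_3:=\IZ/3\IZ$ be reduction modulo $3$, the ring homomorphism $\omega(m/2^k):=(-1)^km$. We call $\omega(t)$ the \textbf{color} of $t$ and put
\[
S_c:=\{t\in D\mid \omega(t)=c\}\qquad c\in\IZ_3.
\]
Each $S_c$ is dense in $[0,1]$, because $m/4^k$ has color $m$.

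Let $s\le t$ be dyadic points of $[0,1]$, and suppose that $g\in F$ has no odd breakpoint in $(s,t)$. The slopes of $g$ on this interval then have a common color $\varepsilon$, equal to $1$ if they are powers of $4$ and to $-1$ otherwise. Summing over the linear pieces gives
\begin{equation}\label{incr}
\omega(g(t))-\omega(g(s))=\varepsilon\,\bigl(\omega(t)-\omega(s)\bigr).
\end{equation}

\begin{lemma}\label{colors}
For $g\in F$ the following are equivalent:
\begin{enumerate}
\item $g\in\CF$;
\item all slopes of $g$ are powers of $4$;
\item $B(g)=\emptyset$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take any tree diagram of $g$. The regions $R_0$ and $R_n$ are adjacent, so we may require their colors to be $0$ and $1$. At a vertex $[s_i,s_k]$ of $T_+$ which is halved at $s_j$, the three regions that meet are $R_i,R_j,R_k$. The colors $\omega(s_i),\omega(s_j),\omega(s_k)$ are distinct, since they form a progression with difference $\pm1$. Descending from the root, we see that $R_j\mapsto\omega(s_j)$ is the unique admissible coloring of the upper half of the strip. For the lower half it is $R_j\mapsto\omega(t_j)$. Hence (1) holds if and only if $\omega(s_j)=\omega(t_j)$ for all $j$.

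In that case $s_j-s_{j-1}$ and $t_j-t_{j-1}$ are powers of $2$ of the same color, so their ratio is a power of $4$. Thus (1) implies (2), and clearly (2) implies (3). If (3) holds, then \eqref{incr} gives $\omega(t_j)=\varepsilon\,\omega(s_j)$ for all $j$. Taking $j=n$ shows that $\varepsilon=1$, and (1) follows.
\end{proof}

\begin{lemma}\label{trans}
Let $p_1<\dots<p_m$ and $q_1<\dots<q_m$ be points of $D$ with $\omega(p_j)=\omega(q_j)$ for all $j$. Then some $f\in\CF$ satisfies $f(p_j)=q_j$ for all $j$.
\end{lemma}

\begin{proof}
Put $p_0=q_0=0$ and $p_{m+1}=q_{m+1}=1$. For each $j$, the intervals $[p_j,p_{j+1}]$ and $[q_j,q_{j+1}]$ have lengths $a/4^k$ and $b/4^k$ for some integers $a,b,k$ with $a\equiv b\pmod 3$. Cut them into $a$ and $b$ equal pieces. Quartering a piece raises the number of pieces by $3$, so we can make the two numbers equal. Now map the pieces onto each other linearly and in order. All slopes of the resulting $f\in F$ are powers of $4$.
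\end{proof}

For $f\in\CF$ and $g\in F$, formulas \eqref{chain} and \eqref{quot} become
\begin{equation}\label{conj}
B(fg)=f^{-1}(B(g)),\qquad B(g^{-1}fg)=g\bigl(B(g)\sd f^{-1}(B(g))\bigr).
\end{equation}

\begin{theorem}[\cite{AN}]\label{comm}
The commensurator of $\CF$ in $F$ is $\CF$. In particular, $\CF$ has infinite index in every larger subgroup of $F$.
\end{theorem}

\begin{proof}
Let $g\in F\setminus\CF$. By \eqref{conj}, the group $\CF\cap g\CF g^{-1}$ is the stabiliser in $\CF$ of the non-empty finite set $B(g)$. It has infinite index in $\CF$, since every point of $D$ has an infinite $\CF$-orbit by Lemma \ref{trans}.
\end{proof}

By Mackey's criterion \cite{Ma}, this says that the representation of $F$ on $\ell^2(F/\CF)$ is irreducible.

\section{Odd breakpoints in the rectangular subgroup $K_{(2,2)}$}\label{sec3}

We now look at how elements of $K_{(2,2)}$ change colors. This group contains $\CF$ by Lemma \ref{colors}. The first and last slopes of any $g\in K_{(2,2)}$ are powers of $4$, so $|B(g)|$ is even.

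\begin{lemma}\label{pair}
Let $g\in K_{(2,2)}$ and suppose that $B(g)=\{p,q\}$ with $p<q$. Then $p$ and $q$ have the same color $c$, and $\omega(g(t))=2c-\omega(t)$ for all dyadic $t\in[p,q]$.
\end{lemma}

\begin{proof}
The sign in \eqref{incr} is $1$ on $[0,p]$ and on $[q,1]$. As $g$ fixes $0$ and $1$, it preserves the colors of $p$ and $q$. On $[p,q]$ the sign is $-1$, so there $\omega(g(t))=2\omega(p)-\omega(t)$. Taking $t=q$ gives $\omega(p)=\omega(q)$.
\end{proof}

\begin{lemma}\label{group}
For each $c\in\IZ_3$, the set
\[
G_c:=\{g\in K_{(2,2)}\mid B(g)\subseteq S_c\}
\]
is a subgroup.
\end{lemma}

\begin{proof}
Let $g\in G_c$ and $t\in S_c$. List $B(g)\cup\{t\}$ as $p_1<\dots<p_m$; all these points have color $c$. Formula \eqref{incr} on $[0,p_1]$ gives $\omega(g(p_1))=c$, and on $[p_j,p_{j+1}]$ it gives $\omega(g(p_{j+1}))=\omega(g(p_j))$. Hence $g(S_c)\subseteq S_c$. By \eqref{quot}, it follows that $g^{-1}h\in G_c$ for all $h\in G_c$.
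\end{proof}

To pass from $K_{(2,2)}$ to $F$, and only for that purpose, we use a fact from \cite{GS}: the assignment $x_0\mapsto x_0x_2$, $x_1\mapsto x_1x_2$ defines an isomorphism $\beta\colon F\to K_{(1,2)}$. The embedding used in \cite{AN} is $\theta:=\beta\circ\sigma\circ\beta$. One sees on the generators that $\beta$ preserves the slope at $0$. Therefore
\[
\theta(F)=\beta(K_{(2,1)})=K_{(1,2)}\cap K_{(2,1)}=K_{(2,2)}.
\]

\section{Maximal infinite index subgroups containing $\CF$}\label{sec4}

The subgroups of Aiello and Nagnibeda are
\[
M_0:=\langle\CF,x_0^2\rangle,\qquad M_1:=\langle\CF,x_1^2\rangle,\qquad M_2:=\langle\CF,\sigma(x_1)^2\rangle.
\]

\begin{theorem}\label{main}
The groups $M_0$, $M_1$, $M_2$ are distinct maximal subgroups of infinite index in $K_{(2,2)}$. They are the only subgroups strictly between $\CF$ and $K_{(2,2)}$.
\end{theorem}

We deduce the theorem from the following proposition.

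\begin{proposition}\label{list}
If $\CF\le H\le K_{(2,2)}$, then $H$ is one of $\CF$, $G_0$, $G_1$, $G_2$, $K_{(2,2)}$.
\end{proposition}

\begin{proof}
Put $X:=\bigcup_{h\in H}B(h)$. For $g,h\in H$, formula \eqref{chain} gives
\[
g^{-1}(B(h))\subseteq B(g)\cup B(gh)\subseteq X.
\]
So $X$ is $H$-invariant, and by Lemma \ref{trans} it is a union of some of the sets $S_c$.

\smallskip\noindent
\textbf{Step 1}: \emph{if $p<q$ are points of $X$ of the same color, then $B(h)=\{p,q\}$ for some $h\in H$.}

Choose $g\in H$ with $p\in B(g^{-1})=g(B(g))$, and write $p=g(s)$ with $s\in B(g)$. Choose $s'\in D$ of the same color as $s$, with $s'>s$ and $(s,s']\cap B(g)=\emptyset$. By Lemma \ref{trans}, some $f\in\CF$ sends $s'$ to $s$ and fixes $B(g)\setminus\{s\}$ pointwise. By \eqref{conj}, the element $u:=g^{-1}fg\in H$ satisfies
\[
B(u)=\{g(s),g(s')\}=\{p,g(s')\}.
\]
Here $g(s')>p$, and $g(s')$ has the color of $p$ by Lemma \ref{pair}. So some $f_1\in\CF$ fixes $p$ and sends $q$ to $g(s')$. Then $h:=f_1u$ satisfies $B(h)=\{p,q\}$.

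\smallskip\noindent
\textbf{Step 2}: $H=\{g\in K_{(2,2)}\mid B(g)\subseteq X\}$.

Let $g\in K_{(2,2)}$ with $B(g)\subseteq X$. We show that $g\in H$ by induction on the even number $|B(g)|$. If it is $0$, then $g\in\CF$. Otherwise $B(g)$ contains two points $p<q$ of the same color. This follows from Lemma \ref{pair} if $|B(g)|=2$, and from the pigeonhole principle if $|B(g)|\ge4$. With $h$ as in Step 1, formula \eqref{quot} gives
\[
B(h^{-1}g)=h\bigl(B(g)\setminus\{p,q\}\bigr)\subseteq h(X)=X.
\]
By induction $h^{-1}g\in H$, so $g\in H$. The other inclusion holds by the definition of $X$.

\smallskip\noindent
\textbf{Step 3}: \emph{if $X$ contains $S_c$ and $S_d$ with $c\ne d$, then $X=D$.}

Take $p<q$ in $S_c$, an element $h$ as in Step 1, and a point $t\in S_d\cap(p,q)$. By Lemma \ref{pair}, the point $h(t)\in X$ has color $2c-d$, which is the third color.

\smallskip
Thus $X$ is one of $\emptyset$, $S_0$, $S_1$, $S_2$, $D$, and Step 2 gives the five groups in the statement.
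\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The element $x_0^2$ has slopes $4,2,\frac12,\frac14$ and breakpoints $\frac18,\frac14,\frac12$. Rescaling it to $[\frac12,1]$ gives $x_1^2$, and flipping the latter gives $\sigma(x_1)^2$. Hence
\begin{align*}
B(x_0^2)&=\{\tfrac18,\tfrac12\}\subseteq S_2,\\
B(x_1^2)&=\{\tfrac9{16},\tfrac34\}\subseteq S_0,\\
B(\sigma(x_1)^2)&=\{\tfrac14,\tfrac7{16}\}\subseteq S_1.
\end{align*}
So $\CF\subsetneq M_i\subseteq G_{i-1}$, with indices modulo $3$. Since $G_c\cap G_d=\CF$ for $c\ne d$, no $G_c$ contains another; in particular all three are proper in $K_{(2,2)}$. Proposition \ref{list} now shows that $M_i=G_{i-1}$, that these groups are maximal, and that no other group lies strictly between $\CF$ and $K_{(2,2)}$. Finally, for $d\ne c$, Theorem \ref{comm} gives
\[
|K_{(2,2)}:G_c|\ge|G_d:G_c\cap G_d|=|G_d:\CF|=\infty.\qedhere
\]
\end{proof}

\begin{corollary}
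The groups $\theta^{-1}(M_i)$, for $i=0,1,2$, are three maximal subgroups of infinite index in $F$, and each contains $\theta^{-1}(\CF)$ with infinite index.
\end{corollary}

\section{On the earlier maximal subgroups of $F$}\label{sec5}

In this section we distinguish the groups $\theta^{-1}(M_i)$ from the examples listed in \cite[Section 5]{AN}. These are the parabolic subgroups, the group $\beta^{-1}(\vec F)$ with $\vec F=\langle x_0x_1,x_1x_2,x_2x_3\rangle$, and three groups from \cite[Section 10.3]{G1}, each of which has $x_0$ among its generators. We first realise $\beta$ as a conjugation, by a standard construction.

\begin{lemma}\label{psi}
There is a homeomorphism $\psi$ of $[0,1]$, equal to the identity on $[0,\frac34]$, such that $\beta(g)=\psi^{-1}g\psi$ for all $g\in F$.
\end{lemma}

\begin{proof}
Put $y:=x_0x_2$ and $\psi_n:=x_0^{-n}y^n$ for $n\ge0$. As $x_2$ is the identity on $[0,\frac34]$, the map $\psi_{n+1}=x_0^{-n}x_2y^n$ agrees with $\psi_n$ on $[0,x_0^n(\frac34)]$, and it sends this interval onto $[0,y^n(\frac34)]$. Both $x_0$ and $y$ move every point of $(0,1)$ to the right, so both sequences of intervals exhaust $[0,1)$. Hence the $\psi_n$ converge pointwise to a homeomorphism $\psi$ which is the identity on $[0,\frac34]$.

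From $x_0\psi_{n+1}=\psi_ny$ we get $\psi^{-1}x_0\psi=y=\beta(x_0)$. The element $x_0x_1^{-1}$ is fixed by $\beta$, and it commutes with $\psi$ because it is supported in $[0,\frac34]$. The claim follows, since $x_0$ and $x_0x_1^{-1}$ generate $F$.
\end{proof}

\begin{theorem}[\cite{AN}]
None of the groups $\theta^{-1}(M_i)$ fixes a point of $(0,1)$, contains $x_0$, or equals $\beta^{-1}(\vec F)$.
\end{theorem}

\begin{proof}
By Lemma \ref{psi}, the map $\theta$ is conjugation by a homeomorphism of $[0,1]$. The group $\CF$ preserves the order and has a dense orbit by Lemma \ref{trans}, so it fixes no point of $(0,1)$. This proves the first claim.

For the other two, recall that all odd breakpoints of all elements of $M_i$ have a single color. The element $x_0x_2$ has slopes $2,1,\frac12,\frac14$ and breakpoints $\frac14,\frac58,\frac34$. So $v:=\sigma(x_0x_2)$ has $B(v)=\{\frac14,\frac38,\frac34\}$. Since $v(t)\le t$ for all $t$, Lemma \ref{psi} shows that $\theta(x_0)=\beta(v)$ agrees with $v$ on $[0,\frac34]$. It therefore has the odd breakpoints $\frac14\in S_1$ and $\frac38\in S_0$, so $\theta(x_0)\notin M_i$.

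Finally, $\sigma(x_1x_2)$ and $\sigma(x_2x_3)$ are supported in $[0,\frac12]$, so they are fixed by $\beta$. Thus they belong to $\beta(\sigma(\vec F))=\theta(\beta^{-1}(\vec F))$. The first has the odd breakpoint $\frac12\in S_2$ and the second has the odd breakpoint $\frac14\in S_1$. Hence no $M_i$ contains both.
\end{proof}

\begin{thebibliography}{CFP}

\bibitem[A]{A} V. Aiello, \emph{Remarks on some maximal subgroups of $F$ and on the $\vec F$-index of knots}, arXiv:1910.05045.

\bibitem[AN]{AN} V. Aiello, T. Nagnibeda, \emph{On the $3$-colorable subgroup $\mathcal F$ and maximal subgroups of Thompson's group $F$}, Ann. Inst. Fourier \textbf{73} (2023), 783--828; arXiv:2103.07885.

\bibitem[BS]{BS} R. Bieri, R. Strebel, \emph{On groups of PL-homeomorphisms of the real line}, Math. Surveys Monogr. \textbf{215}, Amer. Math. Soc., 2016.

\bibitem[BW]{BW} C. Bleak, B. Wassink, \emph{Finite index subgroups of R. Thompson's group $F$}, arXiv:0711.1014.

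\bibitem[CFP]{CFP} J. W. Cannon, W. J. Floyd, W. R. Parry, \emph{Introductory notes on Richard Thompson's groups}, Enseign. Math. \textbf{42} (1996), 215--256.

\bibitem[G1]{G1} G. Golan Polak, \emph{The generation problem in Thompson group $F$}, Mem. Amer. Math. Soc. \textbf{292} (2023).

\bibitem[G2]{G2} G. Golan Polak, \emph{On maximal subgroups of Thompson's group $F$}, arXiv:2209.03244.

\bibitem[G3]{G3} G. Golan, \emph{Higman--Thompson groups $F_n$ all the way down}, arXiv:2607.04038.

\bibitem[GS]{GS} G. Golan, M. Sapir, \emph{On subgroups of R. Thompson's group $F$}, Trans. Amer. Math. Soc. \textbf{369} (2017), 8857--8878.

\bibitem[Jo1]{Jo1} V. F. R. Jones, \emph{Some unitary representations of Thompson's groups $F$ and $T$}, J. Comb. Algebra \textbf{1} (2017), 1--44.

\bibitem[Jo2]{Jo2} V. F. R. Jones, \emph{A no-go theorem for the continuum limit of a periodic quantum spin chain}, Comm. Math. Phys. \textbf{357} (2018), 295--317.

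\bibitem[Ka]{Ka} V. A. Kaimanovich, \emph{Thompson's group $F$ is not Liouville}, arXiv:1602.02971.

\bibitem[KT]{KT} Y. Kodama, A. Takano, \emph{The $p$-colorable subgroup of Thompson's group}, arXiv:2302.10060.

\bibitem[Li]{Li} I. Liousse, \emph{Rotation numbers in Thompson--Stein groups and applications}, Geom. Dedicata \textbf{131} (2008), 49--71.

\bibitem[Ma]{Ma} G. W. Mackey, \emph{The theory of unitary group representations}, University of Chicago Press, 1976.

\bibitem[Ren]{Ren} Y. Ren, \emph{From skein theory to presentations for Thompson group}, J. Algebra \textbf{498} (2018), 178--196.

\bibitem[Sav]{Sav} D. Savchuk, \emph{Schreier graphs of actions of Thompson's group $F$ on the unit interval and on the Cantor set}, Geom. Dedicata \textbf{175} (2015), 355--372.

\end{thebibliography}

\end{document}
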